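\documentclass[a4paper,11pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}{Definition}[section]
\newtheorem{assump}{Assumption}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\De}{\Delta}
\newcommand{\Ga}{\Gamma}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
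\newcommand{\cT}{\mathcal{T}}
\newcommand{\da}{\mathsf{d}_\alpha}
\allowdisplaybreaks

\title{Sharp interface limit for the Cahn--Hilliard equation\\ with a noise of order one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
This paper derives the stochastic Mullins--Sekerka (Hele-Shaw) flow as the sharp interface limit of the Cahn--Hilliard equation with an additive noise of order one, smooth in space and smeared in time. This limit was conjectured by Yang and Zhu. We construct the limit flow, and prove almost sure convergence for well-prepared data, in every dimension, without symmetry, and up to the maximal time of smooth existence. As in the work of Funaki and Yokoyama on the mass conserving Allen--Cahn equation, we use an asymptotic expansion whose coefficients diverge with the noise. Our smearing scale may be a small power of the interface width $\e$, for which the usual Gronwall argument fails. We therefore restart the expansion on many short time intervals, each time absorbing the slow part of the error into the position of the interface. The accumulated displacement is controlled by the rough path stability of the limit flow.
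\end{abstract}

\section{Introduction and main results}

We first introduce the Cahn--Hilliard equation with a noise whose amplitude does not vanish with the width of the interface. The question is how the interface moves in the limit. The answer is a free boundary problem with a white noise in the bulk, whose solvability is part of the question. No comparison principle is available, so we rely on an asymptotic expansion. The main task is to prevent its error from growing exponentially in the size of the smeared noise.

\subsection{Stochastic Cahn--Hilliard equation and its background}

Let $D\subset\R^n$, $n\ge2$, be a bounded connected open set with smooth boundary and normal vector $\nu$. For $f(u)=u^3-u$ and small $\e>0$, consider
\begin{equation}\label{CH}
\left\{
\begin{aligned}
&\pa_tu^\e=\De\mu^\e+\xi^\e,\qquad \mu^\e=-\e\De u^\e+\e^{-1}f(u^\e)&&\text{in }\R_+\times D,\\
&\pa_\nu u^\e=\pa_\nu\mu^\e=0&&\text{on }\R_+\times\pa D,\\
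&u^\e(0)=u^\e_{\rm in}&&\text{in }D.
\end{aligned}
\right.
\end{equation}
The forcing $\xi^\e$ approximates the time derivative of a Wiener process $W$ of the following type.

\begin{assump}\label{A1}
$W(t,x)=\sum_{k\ge1}\phi_k(x)X^k_t$ with $X^k=c_kw_k$. Here the $w_k$ are independent standard Brownian motions, $\sum_k|c_k|<\infty$, and $\sup_k\|\phi_k\|_{C^j(\overline D)}<\infty$ for every $j$.
\end{assump}

This covers every $Q$-Wiener process whose covariance is diagonal in the Neumann eigenbasis with rapidly decreasing eigenvalues. We view $X=(X^k)_k$ as a path in $\ell^1$ and put $X_t=0$ for $t<0$. Given a probability density $\varrho\in C_c^\infty(0,1)$ and a smearing scale $\de=\de(\e)\in(0,1]$, set
\begin{equation}\label{smear}
X^\e_t=\int_0^1\varrho(r)X_{t-\de r}\,dr,\qquad \xi^\e(t,x)=\sum_k\phi_k(x)\dot X^{\e,k}_t .
\end{equation}
For $u^\e_{\rm in}\in H^1\cap L^4$, the standard theory gives, for each sample, a unique global weak solution of \eqref{CH} with $u^\e\in L^\infty_{loc}(\R_+;H^1\cap L^4)$ and $\mu^\e\in L^2_{loc}(\R_+;H^1)$. It satisfies
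\begin{equation}\label{energy}
E_\e(u^\e(t))\le E_\e(u^\e_{\rm in})+\int_0^t\lan\mu^\e,\xi^\e\ran\,dt',\qquad
E_\e(u)=\int_D\Big(\frac\e2|\na u|^2+\frac{(u^2-1)^2}{4\e}\Big)dx,
\end{equation}
where $\lan\cdot,\cdot\ran$ is the inner product of $L^2(D)$. The transition profile and the surface tension coefficient are
\[
m(\rho)=\tanh(\rho/\sqrt2),\qquad S=\tfrac12\int_\R m'(\rho)^2d\rho=\sqrt2/3 .
\]

Without noise, the limit of \eqref{CH} is the Mullins--Sekerka flow. This was found by Pego \cite{P}, and proved by Alikakos, Bates and Chen \cite{ABC} for well-prepared data as long as the flow is smooth. Carlen, Carvalho and Orlandi \cite{CCO} gave another construction of approximate solutions, which was extended to deterministic forcing in \cite{AKO}. For a white noise $\e^\theta\dot W$ with $\theta$ large, the limit is still deterministic; see Antonopoulou, Bl\"omker and Karali \cite{ABK}, and \cite{BYZ,BM} for noises which are also rough in space.

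Stochastic limits are better understood for second order equations. The Allen--Cahn equation with a smeared noise was treated by Funaki \cite{F} and Weber \cite{We}. Xu and Zhou \cite{XZ} recently allowed a space dependent noise, for a short time. These works use the comparison principle. For the mass conserving Allen--Cahn equation, where that principle fails, Funaki and Yokoyama \cite{FY} extended the asymptotic expansion of Chen, Hilhorst and Logak \cite{CHL} to a slowly diverging noise. Their idea is our starting point.

\subsection{Limit dynamics, mass balance and related results}

Let $\Ga_t=\pa D_t^+$, where $D^+_t\Subset D$ is a smooth nonempty open set, and let $D_t^-=D\setminus\overline{D_t^+}$. We put $\chi_{\Ga_t}=\pm1$ in $D_t^\pm$. Let $\bn$ be the unit normal pointing into $D_t^+$, $V$ the velocity of $\Ga_t$ in the direction $-\bn$, and $\kappa$ the sum of the principal curvatures, positive if $D^+_t$ is a ball. The bracket $[\,\cdot\,]$ denotes the trace from $D_t^+$ minus the trace from $D_t^-$. The limit dynamics is
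\begin{equation}\label{MS}
\left\{
\begin{aligned}
&-\De\mu=\dot W\ \text{ in }D\setminus\Ga_t,\qquad \pa_\nu\mu=0\ \text{ on }\pa D,\\
&\mu=S\kappa,\qquad V=\tfrac12[\pa_\bn\mu]\ \text{ on }\Ga_t .
\end{aligned}
\right.
\end{equation}
To give it a meaning, let $\Phi_0^\Ga$ be harmonic in $D\setminus\Ga$ and equal to $S\kappa$ on $\Ga$. For $k\ge1$, let $\Phi_k^\Ga$ solve $-\De\Phi_k^\Ga=\phi_k$ in $D\setminus\Ga$ and vanish on $\Ga$. All these functions satisfy the Neumann condition on $\pa D$. Then \eqref{MS} stands for the Stratonovich equation
\begin{equation}\label{V}
V\,dt=\tfrac12[\pa_\bn\Phi_0^{\Ga_t}]\,dt+\tfrac12\sum_{k\ge1}[\pa_\bn\Phi_k^{\Ga_t}]\circ dX_t^k,
\end{equation}
which we solve pathwise; see Definition \ref{defsol}. We do not require $W$ to have mean zero. The mass of $u^\e$ changes by $\int_0^t\int_D\xi^\e$, and correspondingly $2|D_t^+|-2|D_0^+|=\int_DW(t,x)dx$.

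Yang and Zhu \cite{YZ} studied the Cahn--Hilliard equation with a smeared noise of order one for $n=2,3$. They obtained the balance law $d\chi=\De\mu\,dt+dW$ in a weak form, and analyzed the radially symmetric case. They conjectured that the limit solves \eqref{MS} in general, see (1.9) in \cite{YZ}, and noted that no existence result was available for this problem. Computations in \cite{ABNP,CSSX} also indicate a stochastic limit at this noise strength. To our knowledge, both existence and convergence have remained open without radial symmetry.

\subsection{Statement of the main results}

We fix a smooth non-random initial hypersurface $\Ga_0=\pa D_0^+$ and suppose Assumption \ref{A1}.

\begin{thm}\label{T1}
Almost surely, \eqref{MS} has a unique maximal solution $(\Ga_t)_{0\le t<\sigma}$ starting from $\Ga_0$. It is an adapted continuous family of smooth hypersurfaces, and $\sigma>0$ is a stopping time. If $\sigma<\infty$, then $\Ga_t$ does not converge in $C^\infty$ to an embedded hypersurface in $D$ as $t\uparrow\sigma$.
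\end{thm}

\begin{assump}\label{A2}
$\de(\e)\to0$ as $\e\downarrow0$, and $\de(\e)\ge\e^{\gamma_0}$.
\end{assump}

For a function $R$ on $D$, let $\bar R$ be its mean and let $\|R\|_{-1}=\|\na(-\De)^{-1}(R-\bar R)\|_{L^2}$, with the Neumann Laplacian. Let $d_0$ be the signed distance to $\Ga_0$, positive in $D_0^+$.

\begin{thm}\label{T2}
There are $\gamma_0>0$, depending only on $n$, and non-random smooth functions $\hat u^\e=m(d_0/\e)+O(\e)$, depending only on $D$, $\Ga_0$ and $\e$, with the following property. Suppose Assumption \ref{A2} and
\begin{equation}\label{data}
\int_D(u^\e_{\rm in}-\hat u^\e)\,dx=0,\qquad \|u^\e_{\rm in}-\hat u^\e\|_{-1}\le\e^{n+3},\qquad \sup_\e E_\e(u^\e_{\rm in})<\infty;
\end{equation}
for instance $u^\e_{\rm in}=\hat u^\e$. Then almost surely, for every $T<\sigma$,
\begin{equation}\label{convu}
\lim_{\e\downarrow0}\ \sup_{0\le t\le T}\|u^\e(t)-\chi_{\Ga_t}\|_{L^2(D)}=0,
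\end{equation}
and for every $\varphi\in C^\infty(\overline D)$, uniformly in $t\in[0,T]$,
\begin{equation}\label{convmu}
\lim_{\e\downarrow0}\int_0^t\lan\mu^\e,\varphi\ran\,dt'=\int_0^t\lan\Phi_0^{\Ga_{t'}},\varphi\ran\,dt'+\sum_{k\ge1}\int_0^t\lan\Phi_k^{\Ga_{t'}},\varphi\ran\circ dX^k_{t'} .
\end{equation}
\end{thm}

From \cite{FY} we take the idea of treating the noise as a smooth external force, expanding to a high order, and paying for the divergence of the coefficients with powers of $\e$. In \cite{FY} the linear equations are estimated through the absolute size of the noise, which is therefore allowed to grow only like a power of $\log\log|\log\e|$.

Here the argument is arranged so that the only evolution equation estimated over a time of order one is the interface equation. Its stability is uniform in $\de$. First, we expand around an \emph{arbitrary} moving interface, in the spirit of \cite{CCO}. This involves only elliptic problems and costs only powers of $\de^{-1}$. Second, we use the spectral estimate only on intervals whose length is a power of $\de$. At the end of each interval the error is mostly a smooth displacement of the interface, and we remove it by moving the interface. This step resembles the squeezing property of dissipative equations \cite{FT}.

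Section 2 gives the expansion, and Section 3 the approximate solutions and their bounds. Theorem \ref{T2} is proved in Section 4. Section 5 proves Theorem \ref{T1} and the stability of the interface equation. It uses only the notation of Section 2.2.

\begin{rem}
Theorem \ref{T2} establishes the conjectured limit in the framework of \cite{ABC}, that is, for well-prepared data and until the flow becomes singular. The setting of \cite{YZ} also allows general data of bounded energy and less spatial regularity of $W$, which we do not cover. We have not optimized $\gamma_0$, and we make no claim about \eqref{CH} with an unsmeared noise.
\end{rem}

\section{Asymptotic expansion around a prescribed interface}

\subsection{Heuristic argument and the main obstacle}

This subsection is not used in the proofs. If $u^\e$ is close to $\chi_{\Ga_t}$, the first equation in \eqref{CH} gives $-\De\mu=\xi^\e$ away from $\Ga_t$ and $2V=[\pa_\bn\mu]$ on $\Ga_t$. Inserting the profile $m$ into the second equation and testing with $m'$ gives $\mu=S\kappa$. This leads to \eqref{MS}.

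A perturbation of the interface with wave number $\la$ grows at a rate of the form $-S\la^3+b\la\dot X^\e$. Its maximum over $\la$ can be of order $|\dot X^\e|^{3/2}\approx\de^{-3/4}$. An argument based on the instantaneous spectrum therefore loses a factor like $\exp(c\de^{-3/4})$. If $\de$ is a power of $\e$, no finite order of expansion compensates for this. The factor is spurious, since at each fixed $\la$ the time integral of the noise term stays bounded. We have to transfer this cancellation from the interface equation to \eqref{CH}.

\subsection{Parametrization of $\Ga_t$ and the interface equation}

Put $\Sigma=\Ga_0$, with outer unit normal $\nu_\Sigma$. Fix $\ell>0$ such that the $2\ell$-neighborhood of $\Sigma$ is a tubular neighborhood in $D$, and let $\cO=\{h\in C(\Sigma):\sup|h|<\ell\}$. A \emph{chart} is a smooth family $\Theta_t$ of diffeomorphisms of $\overline D$, equal to the identity near $\pa D$. In a chart, a \emph{height function} $h(t,\cdot)\in\cO$ describes the hypersurface parametrized by
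\[
x_h(t,s)=\Theta_t\big(s+h(t,s)\nu_\Sigma(s)\big),\qquad s\in\Sigma .
\]
We use $x_h$ to identify functions on this hypersurface with functions on $\Sigma$.

A family $(\Ga_t)_{t\in[0,T]}$ which starts from $\Sigma$ and is continuous in $C^\infty$ lies in a single chart, with $\Theta_t={\rm id}$ near $t=0$. Indeed, on each of finitely many short intervals $\Ga_t$ is a normal graph over one hypersurface. Composing the corresponding normal deformations gives a continuous family of diffeomorphisms taking $\Sigma$ to $\Ga_t$. Extend it by the identity to $t<0$, and mollify it in time as in \eqref{smear} at a small fixed scale. For the resulting $\Theta_t$, the hypersurface $\Theta_t^{-1}\Ga_t$ is $C^1$-close to $\Sigma$, hence a graph.

The normal velocity is
\begin{equation}\label{Vh}
V=-\bn\cdot\pa_tx_h=a_h\,\pa_th+b_h,
\end{equation}
where $a_h>0$ and $b_h$ are smooth functions of $(t,s,h,\na_s h)$. Define
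\[
F(t,h)=\frac1{a_h}\Big(\frac12[\pa_\bn\Phi_0]-b_h\Big),\qquad
G(t,h)\mathsf x=\frac1{2a_h}\sum_{k\ge1}\mathsf x_k[\pa_\bn\Phi_k],\quad \mathsf x\in\ell^1 .
\]
Then \eqref{V} is the case $g=0$ of
\begin{equation}\label{heq}
dh=\big(F(t,h)+g\big)dt+G(t,h)\,d\bX,\qquad h(t_0)=h_0 .
\end{equation}

We read \eqref{heq} as a rough equation \cite{FH}, with the fixed exponents $\alpha=0.49$ and $\beta=0.48$. A smooth path in $\ell^1$ has the lift $\bX=(X,\XX)$, where $X_{t't}=X_t-X_{t'}$ and $\XX_{t't}=\int_{t'}^tX_{t'r}\otimes dX_r\in\ell^1(\N^2)$. A \emph{geometric rough path} is a limit of such lifts, on compact intervals, for the H\"older distance
\[
\da(\bX,\tilde\bX)=[X-\tilde X]_\alpha+[\XX-\tilde\XX]_{2\alpha}.
\]
A pair $(y,y')$ is \emph{controlled} by $X$ in a Banach space if $y'$ is $\beta$-H\"older and $y^\#_{t't}=y_{t't}-y'_{t'}X_{t't}$ is $O(|t-t'|^{2\beta})$.

\begin{defn}\label{defsol}
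A solution of \eqref{heq} is a path $h$ in $\cO\cap C^\infty(\Sigma)$ such that $(h,G(\cdot,h))$ is controlled by $X$ in every $H^q(\Sigma)$ and the integral form of \eqref{heq} holds. A solution of \eqref{MS} is a family $\Ga_t$ which, locally in time and in some chart, solves \eqref{heq} with $g=0$ and with $\bX$ the Stratonovich lift of $X$.
\end{defn}

Section 5 shows that this does not depend on the chart. For adapted controlled semimartingales, the rough integral equals the Stratonovich integral \cite[Chapter 5]{FH}. If $X$ and $g$ are smooth, a solution is a classical one and is smooth in $(t,s)$.

\subsection{Formal expansion}

Let $h\in C^\infty([t_0,T]\times\Sigma)$ be \emph{any} height function, and let $\xi=\xi^\e$, regarded as a given smooth function. Let $d$ be the signed distance to the hypersurface $\Ga_t$ described by $h$, positive in $D_t^+$. In the coordinates $x=x_h(t,s)+r\bn(t,s)$ we have $r=d$, $\De d|_{r=0}=-\kappa$ and
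\[
\pa_t=V\pa_r+\pa_t^\Ga,\qquad \De=\pa_r^2+\De d\,\pa_r+\De^\Ga .
\]
The operators $\pa_t^\Ga$ and $\De^\Ga$ differentiate only in $(t,s)$, and their coefficients are smooth in $(t,s,r)$.

Since $h$ is arbitrary, we allow a defect $e=\sum_{k\ge0}\e^ke_k(t,s)$ and solve
\begin{equation}\label{defect}
\pa_tu=\De\mu+\xi+\e^{-1}m'(d/\e)\,e,\qquad \e\mu=-\e^2\De u+f(u)
\end{equation}
in formal power series. In $\overline{D_t^\pm}$ we use the \emph{outer} series $\sum\e^ku_k^\pm$ and $\sum\e^k\mu_k^\pm$, with $u_0^\pm=\pm1$, and drop the defect. This gives
\begin{equation}\label{outer}
\De\mu_k^\pm=\pa_tu_k^\pm-\xi1_{\{k=0\}},\qquad
2u_{k+1}^\pm=\mu_k^\pm+\De u_{k-1}^\pm+\mathsf P_k(u_0^\pm,\dots,u_k^\pm),
\end{equation}
with polynomials $\mathsf P_k$. Terms with a negative index are zero.

Near $\Ga_t$ we use the \emph{inner} series $U=\sum\e^kU_k$ and $M=\sum\e^kM_k$ in the variables $(t,s,\rho)$, where $\rho=r/\e$ and $U_0=m$. Then \eqref{defect} becomes
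\begin{equation}\label{inner}
\begin{aligned}
-\pa_\rho^2U+f(U)&=\e M+\e\De d\,\pa_\rho U+\e^2\De^\Ga U,\\
\pa_\rho^2M&=\e\big(V\pa_\rho U-\De d\,\pa_\rho M-m'e\big)+\e^2\big(\pa_t^\Ga U-\De^\Ga M-\xi\big).
\end{aligned}
\end{equation}
Expand the coefficients and $\xi$ in powers of $r=\e\rho$. With $\cL=-\pa_\rho^2+f'(m)$, we obtain
\begin{equation}\label{innerk}
\cL U_{k+1}=M_k+\mathsf A_k,\qquad \pa_\rho^2M_k=\mathsf B_k-e_{k-1}m'.
\end{equation}
Here $\mathsf A_k$ involves only $U_j$ with $j\le k$, and $\mathsf B_k$ only $U_j,M_j$ with $j\le k-1$. The matching condition is that $U_k-U_k^\pm$ and $M_k-M_k^\pm$ decrease rapidly with all derivatives as $\rho\to\pm\infty$, where
\begin{equation}\label{match}
U_k^\pm=\sum_{j=0}^k\frac{\rho^j}{j!}\pa_r^ju_{k-j}^\pm\big|_{r=0},\qquad
M_k^\pm=\sum_{j=0}^k\frac{\rho^j}{j!}\pa_r^j\mu_{k-j}^\pm\big|_{r=0}.
\end{equation}
These polynomials come from the Taylor expansion of the outer series. They therefore solve \eqref{inner} with $e=0$, order by order.

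Near $\pa D$ we use \eqref{inner} again, with $r={\rm dist}(x,\pa D)$, $\rho\ge0$ and $V=e=0$. The coefficients of this \emph{boundary} series are the polynomials \eqref{match} formed at $\pa D$, plus rapidly decreasing functions $\hat U_k,\hat M_k$, with $\hat U_0=0$. We require the $\rho$-derivative of each coefficient to vanish at $\rho=0$.

\subsection{Inductive scheme for the coefficients}

Let $k\ge0$. Suppose that the coefficients of $u$ are known up to order $k$, those of $\mu$ up to order $k-1$, and those of $e$ up to order $k-2$.

\emph{Step 1.} The polynomials $M_k^\pm$ are known apart from their constant terms, and $\mathsf B_k-\pa_\rho^2M_k^\pm$ decreases rapidly at $\pm\infty$. Define
\[
2e_{k-1}=\sum_\pm\int_{\pm\rho>0}\big(\mathsf B_k-\pa_\rho^2M_k^\pm\big)d\rho-[\pa_\bn\mu_{k-1}].
\]
For this value, the second equation in \eqref{innerk} has a unique solution $\pa_\rho M_k$ such that $\pa_\rho(M_k-M_k^\pm)$ decreases rapidly at both ends.

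\emph{Step 2.} The remaining additive constant in $M_k$ is fixed by
\begin{equation}\label{solv}
\int_\R(M_k+\mathsf A_k)m'\,d\rho=0 .
\end{equation}
The matching condition for $M_k$ now prescribes $\mu_k^\pm$ on $\Ga_t$.

\emph{Step 3.} The second equation in \eqref{inner} is linear. Thus, at $\pa D$, $\pa_\rho^2\hat M_j$ is a linear expression in $\hat M_i$, $i\le j-1$, and $\hat U_i$, $i\le j-2$. Integrating twice from $+\infty$ determines $\hat M_j$ for $j\le k+1$. We prescribe $\pa_r\mu_k^-=-\pa_\rho\hat M_{k+1}|_{\rho=0}$ on $\pa D$.

\emph{Step 4.} With these boundary values, \eqref{outer} determines $\mu_k^\pm$ and then $u_{k+1}^\pm$. No compatibility condition arises, because each component of $D\setminus\Ga_t$ has a Dirichlet part of its boundary.

\emph{Step 5.} Put $\tilde U=\frac{1+m}2U_{k+1}^++\frac{1-m}2U_{k+1}^-$. Then $\mathsf g=M_k+\mathsf A_k-\cL\tilde U$ is a Schwartz function of $\rho$. It is orthogonal to $m'$, by \eqref{solv} and $\cL m'=0$. Hence
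\[
U_{k+1}=\tilde U+m'(\rho)\int_0^\rho m'(z)^{-2}\int_z^\infty m'\mathsf g\,dz'\,dz
\]
solves \eqref{innerk}, and its second term is a Schwartz function. At $\pa D$, the equation for $\hat U_{k+1}$ has the operator $-\pa_\rho^2+2$ and a known rapidly decreasing right hand side. It has a unique rapidly decreasing solution with $\pa_\rho\hat U_{k+1}|_{\rho=0}=-\pa_ru_k^-$. This closes the induction.

\medskip
At the lowest order, $\mathsf A_0=-\kappa m'$, $\mathsf B_0=0$, $\mathsf B_1=Vm'$ and $\hat M_0=\hat M_1=0$. Therefore $M_0=S\kappa$ and
\begin{equation}\label{e0}
\mu_0=\Phi_0+\sum_{k\ge1}\Phi_k\dot X^{\e,k},\qquad
e_0=V-\tfrac12[\pa_\bn\mu_0]=a_h\big(\pa_th-F(t,h)-G(t,h)\dot X^\e\big).
\end{equation}
The function $U_1$ is bounded and \emph{even} in $\rho$. Indeed, $\cL U_1$ is even, and the bounded solutions of $\cL U=0$ are the multiples of $m'$.

No evolution equation has been solved. Every coefficient at time $t$ depends only on finitely many time derivatives of $h$, $\Theta$ and $\xi$ at that time.

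\section{Approximate solutions and their estimates}

In this section and in Sections 4.2--4.5 we argue pathwise. We fix $T<\sigma$ and a chart, equal to the identity near $t=0$, in which the solution of \eqref{MS} has a height function $\bar h$ on $[0,T]$. We also fix $\ell'\in(\sup|\bar h|,\ell)$. The estimates use only the following properties of the noise, which are verified in Lemma \ref{noise}:
\begin{equation}\label{path}
\da(\bX^\e,\bX)\to0,\qquad \sup_{t\le T}\|\pa_t^jX^\e_t\|_{\ell^1}\le C_j\de^{-j},\quad j\ge1 .
\end{equation}

All statements hold for sufficiently small $\e$. The constants $c,C>0$ may depend on the sample, on $T$ and on the geometry. They do not depend on $\e$ or on the initial time $t_0\in[0,T)$. We write
\[
a\preceq b\qquad\text{if}\qquad a\le C\de^{-N}b,
\]
where $N$ depends \emph{only} on $n$ and on the orders of expansion and differentiation involved. The proof of Theorem \ref{T2} uses finitely many such exponents, and none of them depends on $\gamma_0$. We choose $\gamma_0$ so that $\gamma_0N\le1/10$ for all of them. Then
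\begin{equation}\label{rule}
a\preceq b\quad\text{implies}\quad a\le o(\e^{-1/8})\,b .
\end{equation}
We fix $K=n+4$, $L=2K+3$ and $\eta=\e^{n+3}$, so that $\e^K=\e\eta$.

\subsection{Bounds for the coefficients}

Let $|h|_j$ be the norm of $C^j([t_0,T]\times\Sigma)$, and let $\lan\rho\ran=1+|\rho|$.

\begin{defn}
A family of smooth height functions, depending on $\e$, is $j$-admissible if, uniformly over the family,
\[
\sup|h|\le\ell',\qquad \sup_t\|h(t)\|_{C^j(\Sigma)}\le C,\qquad |h|_j\preceq1 .
\]
\end{defn}

By a \emph{coefficient} $\mathsf c[h]$ we mean one of $u_k^\pm$, $\mu_k^\pm$, $e_k$, $U_k-U_k^\pm$, $M_k-M_k^\pm$, $\hat U_k$, $\hat M_k$ with $k\le L$. Its norm $\|\mathsf c\|_{(j)}$ is the $C^j$ norm on its domain. Functions of $\rho$ are taken on the relevant half line, with the weight $\lan\rho\ran^j$.

\begin{lem}\label{coef}
For every $j$ there is $j'$, depending only on $j$ and $n$, with the following property. If $h$ and $h+w$ are $j'$-admissible, then
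\[
\|\pa_\la^i\,\mathsf c[h+\la w]\|_{(j)}\preceq|w|_{j'}^i,\qquad i=0,1,2,\quad \la\in[0,1].
\]
\end{lem}

\begin{proof}
The functions $h+\la w$ are admissible as well. Each coefficient is obtained from the height function and $\xi^\e$ by finitely many operations of three kinds.

The first kind consists of sums, products, derivatives, traces, and multiplication by smooth functions of the height function and its spatial derivatives. The second consists of the integrations in $\rho$ in Section 2.4. These are fixed continuous linear maps on spaces of rapidly decreasing functions or of polynomials.

The third is the boundary value problem in Step 4. After a pull-back to fixed domains, its solution is linear in the data, and the solution operator is a smooth function of the time and of the height function at that time; see the proof of Lemma \ref{FG}. By admissibility, the height function stays in a compact subset of $\cO\cap H^{j'-1}$. The derivatives of the solution operator are bounded there, uniformly in $\e$.

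By the chain rule, time derivatives of the height function, $\xi^\e$ and $w$ thus enter only through bounded multilinear expressions. Their degree and the number of derivatives involved depend only on $j$ and $n$. Each $\pa_\la$ contributes exactly one factor $w$. The claim follows from \eqref{path}.
\end{proof}

In particular, the correction term
\[
\Psi[h]=-a_h^{-1}\sum_{k=1}^{L-1}\e^{k-1}e_k[h]
\]
satisfies, for $j'$-admissible $h$ and $\tilde h$,
\begin{equation}\label{Psi}
|\Psi[h]|_j\preceq1,\qquad |\Psi[h]-\Psi[\tilde h]|_j\preceq|h-\tilde h|_{j'} .
\end{equation}

\subsection{Approximate solutions}

Truncate the inner, boundary and outer series after the order $L$, and call the results $u^{\rm in}$, $u^{\rm b}$ and $u^{\rm out}$. Let $\zeta\in C_c^\infty(-2,2)$ be equal to $1$ on $[-1,1]$, and put
\[
u_h=u^{\rm out}+\zeta\Big(\frac d{\sqrt\e}\Big)(u^{\rm in}-u^{\rm out})+\zeta\Big(\frac{{\rm dist}(x,\pa D)}{\sqrt\e}\Big)(u^{\rm b}-u^{\rm out}).
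\]
Define $\mu_h$ in the same way, and let $e[h]=\sum_{k<L}\e^ke_k[h]$. The functions $u_h$ and $\mu_h$ are smooth and satisfy the Neumann conditions exactly.

For admissible $h$ there is $r_0>0$, independent of $\e$, such that the $2r_0$-neighborhood of $\Ga_t$ is a tubular neighborhood in $D$. Choose smooth $\zeta_0,\zeta_1\ge0$ with $\zeta_0^2+\zeta_1^2=1$, $\zeta_0(r)=1$ for $|r|\le r_0/2$ and $\zeta_0(r)=0$ for $|r|\ge r_0$. For a function $y$ on $\Sigma$, set
\[
\psi_h[y]=\e^{-1}\zeta_0(d)\,m'(d/\e)\,y(s).
\]
The norm $\|R\|_*=\|R\|_{-1}+|\bar R|$ is equivalent to that of $H^1(D)'$. A direct computation, and the trace theorem on the level sets of $d$, give
\begin{equation}\label{psi}
\e^{1/2}\|\psi_h[y]\|_{L^2(D)}+\|\psi_h[y]\|_*\le C\|y\|_{L^2(\Sigma)} .
\end{equation}

\begin{prop}\label{approx}
There is $j_*=j_*(n)$ such that the following hold for $j_*$-admissible $h$ and $\tilde h=h+w$, with $\rho=d/\e$.

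{\rm(i)} With remainders $|r_1|+|r_2|\preceq\e^K$,
\[
\pa_tu_h=\De\mu_h+\xi^\e+\psi_h[e[h]]+r_1,\qquad \mu_h=-\e\De u_h+\e^{-1}f(u_h)+r_2 .
\]

{\rm(ii)} We have $|u_h-m(\rho)|+\e|\na(u_h-m(\rho))|\preceq\e$ and $|\mu_h-\mu_0|\preceq\e^{1/2}$ a.e.\ in $D$. For $|d|\le r_0$, we have $|u_h-m(\rho)-\e U_1|\preceq\e^2\lan\rho\ran^2$.

{\rm(iii)} At each time, $u_{\tilde h}-u_h=\psi_h[a_hw]+r_3$ with
\[
\|r_3\|_{L^1(D)}+\e^{1/2}\|r_3\|_{L^2(D)}\preceq\e|w|_{j_*}+\e^{-2}|w|_{j_*}^2 .
\]

{\rm(iv)} $|\Psi[\tilde h]-\Psi[h]|_0\preceq|w|_{j_*}$.
\end{prop}

\begin{proof}
By \eqref{match} and Lemma \ref{coef}, $|M_k|\preceq\lan\rho\ran^k$. Since $u_0^\pm$ is constant,
\begin{equation}\label{growth}
|U_k|\preceq\lan\rho\ran^{k-1}\ \ (k\ge1),\qquad |\pa_\rho U_1|\preceq\lan\rho\ran^{-2},\qquad |\pa_\rho U_k|\preceq\lan\rho\ran^{k-2}\ \ (k\ge2).
\end{equation}
The same bounds hold for derivatives in $(t,s)$ and for the boundary series.

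(i) Insert the truncated series into \eqref{inner}. All terms of order at most $L$ cancel. The remaining terms, including the Taylor remainders of the coefficients, are $\preceq(\e\lan\rho\ran)^{L+1}\le C\e^{(L+1)/2}$ where $|d|\le2\sqrt\e$. Returning to the unscaled equations costs at most $\e^{-2}$, which leaves $\e^{(L-3)/2}=\e^K$. The boundary series is treated in the same way, and the residual of the outer series is $\preceq\e^L$.

Where a cutoff is not constant, $|\rho|\ge\e^{-1/2}$. There the two series being joined differ by rapidly decreasing terms and by Taylor remainders. This difference and its derivatives up to order two are $\preceq\e^{(L-1)/2}$. The derivatives of the cutoff, or the factor in front of $f$, cost at most $\e^{-1}\de^{-N}$. Finally, the defect term is smaller than any power of $\e$ for $|d|\ge\sqrt\e$.

(ii) This follows from \eqref{growth}, the bound on $M_k$, and $M_0=\mu_0|_{\Ga_t}$. For $|d|\ge\sqrt\e$, the last estimate follows from the first, because $\e\le\e^2\rho^2$.

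(iii) Differentiate $u_{h+\la w}$ in $\la$. As in \eqref{Vh}, $\pa_\la d=a_hw$ at $\la=0$. Thus $m(d/\e)$ contributes $\e^{-1}m'a_hw$. By \eqref{growth} and Lemma \ref{coef},
\[
\big|\pa_\la u_{h+\la w}|_{\la=0}-\psi_h[a_hw]\big|\preceq(\lan\rho\ran^{-2}+\e)|w|_{j_*},\qquad
|\pa_\la^2u_{h+\la w}|\preceq\e^{-2}|w|_{j_*}^2 .
\]
Apply Taylor's formula and integrate over $D$.

(iv) This is \eqref{Psi} with $j=0$.
\end{proof}

\subsection{Choice of the interface}

For $q\ge q_0=n+10$ and $p=50$, let $\cB^q=(H^{q-11/4}(\Sigma),H^{q+1/4}(\Sigma))_{1-1/p,p}$ be the real interpolation space. It is a Besov space of order $q+0.19$, so that
\[
H^{q+1/4}\subset\cB^q\subset H^{q+1/6}.
\]
The next proposition is proved in Section 5. It contains the cancellation described in Section 2.1: its constants do not involve the derivative of the driving path.

\begin{prop}\label{stab}
For every $q\ge q_0$ there are $\theta_q,C_q>0$ with the following property. Let $t_0\in[0,T)$, let $h_0$ and $g$ be smooth, and let $\bX^1$ be a geometric rough path such that
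\begin{equation}\label{small}
\|h_0-\bar h(t_0)\|_{\cB^q}+\sup_t\|g(t)\|_{H^q}+\da(\bX^1,\bX)\le\theta_q .
\end{equation}
Then \eqref{heq}, driven by $\bX^1$, has a unique solution $h$ on $[t_0,T]$, and $\sup|h|\le\ell'$. If $\tilde h$ corresponds to data $(\tilde h_0,\tilde g,\bX^2)$ of the same kind, then
\[
\sup_{[t_0,T]}\|h-\tilde h\|_{\cB^q}\le C_q\Big(\|h_0-\tilde h_0\|_{\cB^q}+\sup_t\|g-\tilde g\|_{H^q}+\da(\bX^1,\bX^2)\Big).
\]
The same bound holds for their distance as controlled paths in $H^{q-3}$.
\end{prop}

Let $\cS(t_0,h_0,g)$ denote the solution driven by $\bX^\e$. By \eqref{e0},
\begin{equation}\label{eg}
e[h]=a_h\big(g-\e\Psi[h]\big)\qquad\text{for }h=\cS(t_0,h_0,g).
\end{equation}

\begin{lem}\label{time}
For every $j$ there is an integer $q=q(j,n)\ge q_0$ with the following property. The solutions $\cS(t_0,h_0,g)$ whose data satisfy \eqref{small} and $|g|_q\le1$ form a $j$-admissible family. Any two of them satisfy
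\[
|h-\tilde h|_j\preceq\|h_0-\tilde h_0\|_{\cB^q}+|g-\tilde g|_q .
\]
\end{lem}

\begin{proof}
The spatial bounds follow from Proposition \ref{stab}, by comparison with $\bar h$. In particular, the solutions stay in a fixed compact convex subset of $\cO\cap H^{q-1}$. The derivatives of $F$ and $G$ are bounded there, by Lemma \ref{FG}. Now differentiate $\pa_th=F+g+G\dot X^\e$ repeatedly, and do the same for the difference of two equations. Each step costs three spatial derivatives and, by \eqref{path}, a fixed power of $\de^{-1}$.
\end{proof}

From now on, $q_*=q(j_*,n)$ and $\cB=\cB^{q_*}$.

\begin{lem}\label{picard}
There is a smooth $g^*$ with $|g^*|_{q_*}\preceq\e$ such that $h^*=\cS(0,0,g^*)$ satisfies
\[
|g^*-\e\Psi[h^*]|_0\preceq\e^K .
\]
\end{lem}

\begin{proof}
Put $g_0=0$ and $g_{i+1}=\e\Psi[\cS(0,0,g_i)]$. We claim that
\[
|g_{i+1}|_j\preceq\e,\qquad |g_{i+1}-g_i|_j\preceq\e^{i+1}
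\]
for any given $i$ and $j$, if $\gamma_0$ is small in terms of $i$, $j$ and $n$. For $i=0$ this follows from \eqref{Psi} and Lemma \ref{time}. For $i\ge1$, take $j'$ from \eqref{Psi} and $q=q(j',n)$. By the claim for smaller $i$ at order $q$, both $g_i$ and $g_{i-1}$ satisfy the hypotheses of Lemma \ref{time}. Hence $|g_{i+1}|_j\preceq\e$ and $|g_{i+1}-g_i|_j\preceq\e|g_i-g_{i-1}|_q$. Now take $g^*=g_K$. Only finitely many orders $j$ have been used.
\end{proof}

We define
\[
\hat u^\e=u_{h^*}(0).
\]
The time derivatives of each $\cS(0,0,g_i)$ at $t=0$ are computed from the equation. Near $t=0$ we have $X^\e=0$ and $\Theta_t={\rm id}$. Hence $\hat u^\e$ depends only on $D$, $\Ga_0$ and $\e$, and is the same as for zero noise. In that case all bounds hold with $N=0$. Proposition \ref{approx} (ii) then gives $\hat u^\e=m(d_0/\e)+O(\e)$ and $E_\e(\hat u^\e)\le C$.

We shall compare $u^\e$ with $u_h$, for $h$ in the family
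\[
\cH=\big\{\cS(t_0,h_0,g^*):\ t_0\in[0,T),\ h_0\in C^\infty(\Sigma),\ \|h_0-h^*(t_0)\|_{\cB}\le\e^{-1/8}\eta\big\}.
\]
By Proposition \ref{stab}, $h^*\to\bar h$ in $C([0,T];\cB)$. Thus \eqref{small} holds for these data, and $\cH$ is $j_*$-admissible. By \eqref{eg}, Proposition \ref{approx} (iv) and the last two lemmas,
\begin{equation}\label{esmall}
|e[h]|_0\preceq\e^K+\e|h-h^*|_{j_*}\preceq\e^{7/8}\eta,\qquad h\in\cH .
\end{equation}

\section{Proof of Theorem \ref{T2}}

\subsection{The stochastic term $X^\e$}

The following fact is well known in finite dimensions. We include a proof because we need it in $\ell^1$, and almost surely along a continuous parameter.

\begin{lem}\label{noise}
Almost surely, the Stratonovich lift $\bX$ is a geometric rough path, and \eqref{path} holds for every $T$ and every choice of $\de(\e)\to0$.
\end{lem}

\begin{proof}
The derivative bounds follow from \eqref{smear} and $\sup_{t\le T}\|X_t\|_{\ell^1}<\infty$.

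Let $w^\de$ be a Brownian motion smeared at the scale $\de\in[0,1]$, with $w^0=w$. For $t'<t$, put $\vartheta=\min(t-t',|\de-\de'|)$. In $L^2(\Omega)$ we have $\|w^\de_{t't}\|\le|t-t'|^{1/2}$ and $\|w^\de_{t't}-w^{\de'}_{t't}\|\le2\vartheta^{1/2}$. If $\phi$ is a process independent of $w$, then
\[
E\Big|\int_{t'}^t\phi\,dw^\de\Big|^2\le E\int_{t'}^t\phi^2dr,
\]
because convolution with a probability density is a contraction on $L^2(\R)$. Together with one integration by parts, this shows that the off-diagonal iterated integrals at the scales $\de$ and $\de'$ differ by at most $C|t-t'|^{1/2}\vartheta^{1/2}$ in $L^2(\Omega)$. The diagonal ones equal $\frac12(w^\de_{t't})^2$ and obey the same bound.

All moments on the first two Wiener chaoses are equivalent. Apply Kolmogorov's criterion for the rough path distance \cite[Theorem 3.3]{FH}, and sum with the weights $|c_k|$ and $|c_kc_l|$. For the lifts $\bX^{(\de)}$ at scale $\de$, this gives
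\[
\|\da(\bX^{(\de)},\bX^{(\de')})\|_{L^r(\Omega)}\le C_r|\de-\de'|^{1/200},\qquad r<\infty .
\]
The map $\de\mapsto\bX^{(\de)}$ is continuous on $(0,1]$. By Kolmogorov's theorem in the variable $\de$, it is almost surely continuous at $0$ as well.
\end{proof}

\subsection{The linearized operator}

For $h\in\cH$ and a fixed time, let
\[
\cA_h(R)=\int_D\big(\e|\na R|^2+\e^{-1}f'(u_h)R^2\big)dx .
\]
The next lemma is a form of the spectral estimate of Chen \cite{C}, and its proof follows his decomposition. We need to keep a positive remainder and to track the dependence on $\de$. In this section, $\|\cdot\|$ denotes an $L^2$ norm.

\begin{lem}\label{spec}
There is $N_1=N_1(n)\ge0$ with the following property. Every $R\in H^1(D)$ has a linear decomposition $R=\psi_h[y]+R^\perp$ such that
\[
Q(R):=\|y\|_{H^1(\Sigma)}^2+\e^{-1}\|R^\perp\|^2+\e\|R\|^2+\e^3\|\na R\|^2
\]
satisfies
\begin{equation}\label{coer}
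\cA_h(R)\ge cQ(R)-C\de^{-N_1}\|R\|_*^2,\qquad \Big|\int_Df'(u_h)R\,dx\Big|\preceq\e^{1/2}Q(R)^{1/2}.
\end{equation}
\end{lem}

\begin{proof}
Write $\zeta_i=\zeta_i(d)$. We have $\zeta_0^2+\zeta_1^2=1$, and $f'(u_h)\ge1$ on the support of $\zeta_1$. Hence
\[
\cA_h(R)\ge\cA_h(\zeta_0R)+\e^{-1}\|\zeta_1R\|^2-C\e\|R\|^2 .
\]
Let $dx=J\,dr\,ds$, where $ds$ is the surface measure of $\Ga_t$ and $J=1+O(r)$. Define $Z(s,\rho)=\e(J^{1/2}\zeta_0R)(s,\e\rho)$, extended by zero, and write
\[
Z=y(s)m'(\rho)+Z^\perp,\qquad \int_\R Z^\perp m'\,d\rho=0 .
\]
We integrate by parts in the term containing $\pa_rJ$, and apply Young's inequality to the term containing $\na_sJ$. This gives
\[
\cA_h(\zeta_0R)\ge\e^{-2}\iint\big(|\pa_\rho Z|^2+f'(u_h)Z^2\big)d\rho\,ds+c\|\na_sZ\|^2-C\|Z\|^2 .
\]
Here $\|\na_sZ\|\ge c\|\na_sy\|$. The operator $\cL$ is nonnegative on $L^2(\R)$, and $0$ is a simple isolated eigenvalue. Thus the double integral with $f'(m)$ in place of $f'(u_h)$ is at least $c\|Z^\perp\|^2$.

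Let $\mathsf q=f'(u_h)-f'(m)$ for $|\rho|\le r_0/\e$, and $\mathsf q=0$ elsewhere. By Proposition \ref{approx} (ii), $|\mathsf q|\preceq\e$ and $|\mathsf q-6\e mU_1|\preceq\e^2\lan\rho\ran^2$. Since $mU_1m'^2$ is odd, $|\int\mathsf qm'^2d\rho|\preceq\e^2$. Therefore
\[
\Big|\iint\mathsf qZ^2\Big|\preceq\e^2\|y\|^2+\e\|y\|\|Z^\perp\|+\e\|Z^\perp\|^2 .
\]
We also have $\e\|R\|^2=\|Z\|^2+\e\|\zeta_1R\|^2$. Altogether,
\begin{equation}\label{pre}
\cA_h(R)\ge c\big(\|y\|_{H^1}^2+\e^{-2}\|Z^\perp\|^2+\e^{-1}\|\zeta_1R\|^2\big)-C\de^{-N}\|y\|^2 .
\end{equation}
The remainder in the decomposition of $R$ is
\[
R^\perp=\e^{-1}\zeta_0(J^{-1/2}-1)m'y+\e^{-1}\zeta_0J^{-1/2}Z^\perp+\zeta_1^2R .
\]
Hence the bracket in \eqref{pre} controls $Q_0=\|y\|_{H^1}^2+\e^{-1}\|R^\perp\|^2+\e\|R\|^2$.

Next, test $R=\psi_h[y]+R^\perp$ with $\zeta_0(d)y(s)$. This gives
\[
c\|y\|^2\le C\|R\|_*\|y\|_{H^1}+C\|R^\perp\|\|y\|\le C\|R\|_*Q_0^{1/2}+C\e^{1/2}Q_0 .
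\]
Insert this into \eqref{pre}, and use Young's inequality and \eqref{rule}. We obtain the first estimate in \eqref{coer}, with $Q_0$ in place of $Q$ and $N_1=2N$. Since $f'\ge-1$, we have $\e^3\|\na R\|^2\le\e^2\cA_h(R)+\e\|R\|^2$. This allows us to replace $Q_0$ by $Q$.

For the second estimate, $R^\perp$ contributes at most $C\e^{1/2}Q^{1/2}$. The contribution of $\psi_h[y]$ is $\preceq\e\|y\|$, because $\int_\R f'(m)m'd\rho=0$.
\end{proof}

\subsection{Error estimate on a short interval}

We now fix the time step $\tau=\de^{N_1+1}$.

\begin{lem}\label{short}
Let $h\in\cH$ be defined on $[t_0,T]$, and let $R=u^\e-u_h$. Suppose that
\begin{equation}\label{start}
\|R(t_0)\|_{-1}\le\eta,\qquad |\bar R(t_0)|\le\e^{3/4}\eta .
\end{equation}
Then, on $I=[t_0,(t_0+\tau)\wedge T]$,
\begin{equation}\label{shortest}
\|R\|_{-1}\le2\eta,\qquad |\bar R|\le2\e^{3/4}\eta,\qquad \int_I\big(Q(R)+\e^{-1}\|R\|_{L^4}^4\big)dt\le C\eta^2 .
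\end{equation}
\end{lem}

\begin{proof}
Put $\mathsf s=\psi_h[e[h]]+r_1$ and $\mathcal N=3u_hR^2+R^3$. By Proposition \ref{approx} (i),
\begin{equation}\label{Req}
\pa_tR=\De(\mu^\e-\mu_h)-\mathsf s,\qquad
\mu^\e-\mu_h=-\e\De R+\e^{-1}\big(f'(u_h)R+\mathcal N\big)-r_2 .
\end{equation}
By \eqref{psi} and \eqref{esmall}, $\|\mathsf s\|_*\preceq\e^{7/8}\eta$. Since $\frac d{dt}\bar R=-\bar{\mathsf s}$, the bound on $\bar R$ follows from \eqref{rule}.

Testing \eqref{Req} with $(-\De)^{-1}(R-\bar R)$ gives
\begin{align*}
\frac12\frac d{dt}\|R\|_{-1}^2+\cA_h(R)+\frac1\e\int_D\mathcal NR\,dx
={}&\frac{\bar R}\e\int_D\big(f'(u_h)R+\mathcal N\big)dx+\lan r_2,R-\bar R\ran\\
&-\lan\mathsf s,(-\De)^{-1}(R-\bar R)\ran .
\end{align*}
We estimate these terms as long as $\|R\|_{-1}\le2\eta$.

Let $p_n=4/(n+2)\le1$. Since $|u_h|\le2$, we have $\mathcal NR\ge\frac12R^4-C|R|^{2+p_n}$. The embedding $H^{n/(n+4)}\subset L^{2+p_n}$ and interpolation give
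\[
\frac1\e\int_D|R|^{2+p_n}dx\le\frac C\e\|R\|_*^{p_n}\|R\|_{H^1}^2\le C\e^{-4}\eta^{p_n}Q=C\e^{p_n}Q .
\]
On the right hand side, \eqref{coer} and $\|R\|^2\le\e^{-1}Q$ give
\begin{align*}
\frac{|\bar R|}\e\Big|\int_Df'(u_h)R\,dx\Big|+|\lan r_2,R-\bar R\ran|&\preceq\e^{1/4}\eta\,Q^{1/2},\\
\frac{|\bar R|}\e\int_D|\mathcal N|dx&\le C\eta\big(\e^{-2}Q+\e^{-1}\|R\|_{L^4}^4\big),\\
|\lan\mathsf s,(-\De)^{-1}(R-\bar R)\ran|&\preceq\e^{7/8}\eta^2 .
\end{align*}
Together with the lower bound for $\cA_h$, we obtain
\[
\frac d{dt}\|R\|_{-1}^2+c\big(Q+\e^{-1}\|R\|_{L^4}^4\big)\le C\de^{-N_1}\eta^2 .
\]
Over a time at most $\tau$, this yields $\|R\|_{-1}^2\le(1+C\de)\eta^2<4\eta^2$. By continuity the inequality holds on all of $I$, and \eqref{shortest} follows by integration.
\end{proof}

\subsection{Estimate for the difference on the whole interval}

The dissipation in \eqref{shortest} allows us to restore \eqref{start}, with the same $\eta$, by moving the interface.

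\begin{lem}\label{restart}
In Lemma \ref{short}, suppose that $t_0+\tau<T$. Then there are $t_1\in[t_0+\tau/2,t_0+\tau]$ and $z\in C^\infty(\Sigma)$ with $\|z\|_{\cB}\preceq\eta$ such that, for
\[
\tilde h=\cS(t_1,h(t_1)+z,g^*),
\]
the difference $\tilde R=u^\e-u_{\tilde h}$ satisfies \eqref{start} at time $t_1$.
\end{lem}

\begin{proof}
By \eqref{shortest}, there is $t_1$ in the stated interval with $Q(R(t_1))\le C\eta^2/\tau$. We work at this time and write $R=\psi_h[y]+R^\perp$.

Let $z_0$ be the spectral projection of $y/a_h$ onto the frequencies $(1-\De_\Sigma)^{1/2}\le\tau^{-1}$. Then $\|y-a_hz_0\|\le C\tau\|y\|_{H^1}$. By \eqref{psi},
\begin{equation}\label{squeeze}
\|R-\psi_h[a_hz_0]\|_*\le C(\tau+\e^{1/2})Q^{1/2}\le C(\tau^{1/2}+\e^{1/2}\tau^{-1/2})\eta=o(\eta).
\end{equation}
Since $\int_D\psi_h[a_h]dx\ge c$, there is a constant $z_1=o(\eta)$ such that $z=z_0+z_1$ satisfies
\begin{equation}\label{zprop}
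\int_D\big(R-\psi_h[a_hz]\big)dx=0,\qquad \|R-\psi_h[a_hz]\|_{-1}=o(\eta).
\end{equation}
The frequency cutoff gives $\|z\|_\cB\le C\tau^{-q_*-1}\eta\preceq\eta$.

In particular, the data of $\tilde h$ satisfy \eqref{small}. By uniqueness, $h=\cS(t_1,h(t_1),g^*)$ on $[t_1,T]$. Lemma \ref{time} shows that $\tilde h$ is $j_*$-admissible and that $|\tilde h-h|_{j_*}\preceq\eta$. By Proposition \ref{approx} (iii),
\[
\tilde R(t_1)=R-\psi_h[a_hz]-r_3,\qquad \|r_3\|_{L^1}\preceq\e\eta,\qquad \|r_3\|\preceq\e^{1/2}\eta .
\]
The claim follows from \eqref{zprop} and \eqref{rule}.
\end{proof}

\begin{thm}\label{global}
Suppose \eqref{data}. There are times $0=t_0<t_1<\dots<t_P=T$, with $P\le2T/\tau+1$, and $h^{(i)}\in\cH$, defined on $[t_i,T]$, such that $u^\e-u_{h^{(i)}}$ satisfies \eqref{shortest} on $[t_i,t_{i+1}]$ for $0\le i<P$.
\end{thm}

\begin{proof}
Put $h^{(0)}=h^*$. Then \eqref{start} holds at $t_0=0$, by \eqref{data}. Suppose that $h^{(0)},\dots,h^{(i)}\in\cH$ have been constructed, and that \eqref{start} holds for $h^{(i)}$ at $t_i$. If $t_i+\tau\ge T$, put $t_{i+1}=T$ and stop. Otherwise, Lemma \ref{restart} gives $t_{i+1}$, a displacement $z^{(i+1)}$, and $h^{(i+1)}$ satisfying \eqref{start} at $t_{i+1}$.

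It remains to check that $h^{(i+1)}\in\cH$. For each $l\le i+1$, apply Proposition \ref{stab} to $h^{(l)}$ and $h^{(l-1)}$ on the \emph{whole} interval $[t_l,T]$. The displacements then add up, and the stability constant appears only once:
\[
\|(h^{(i+1)}-h^*)(t_{i+1})\|_\cB\le C_{q_*}\sum_{l=1}^{i+1}\|z^{(l)}\|_\cB\le C_{q_*}\frac{2T}\tau\max_l\|z^{(l)}\|_\cB\preceq\eta .
\]
By \eqref{rule}, this is at most $\e^{-1/8}\eta$. All constants, and the threshold for $\e$, are uniform over $\cH$ and hence in $i$.
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Fix a sample for which Lemma \ref{noise} and Theorem \ref{T1} hold, and fix $T<\sigma$. Let $h=h^{(i)}$ on $[t_i,t_{i+1})$, the last interval being closed, and let $R=u^\e-u_h$. Put $h^\e=\cS(0,0,0)$. Lemmas \ref{time} and \ref{picard} give
\begin{equation}\label{hh}
|h^{(i)}-h^\e|_{j_*}\preceq\e\qquad\text{uniformly in }i .
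\end{equation}
By Proposition \ref{stab}, $h^\e\to\bar h$ uniformly and as a controlled path. Hence Proposition \ref{approx} (ii) gives $\sup_t\|u_h(t)-\chi_{\Ga_t}\|\to0$, where $\Ga_t$ is the solution of \eqref{MS}.

Write $E=E_\e(u^\e(t))$. We have $\|f(u^\e)\|_{L^1}\le C((\e E)^{1/2}+(\e E)^{3/4})$, so that
\[
|\lan\mu^\e,\xi^\e\ran|\preceq\e\|\na u^\e\|+\e^{-1}\|f(u^\e)\|_{L^1}\le C\e^{-1/2}(1+E)^{3/4}.
\]
Thus \eqref{energy} yields $\sup_tE\preceq\e^{-2}$, and hence $\sup_t\|\na R\|\preceq\e^{-3/2}$. By Theorem \ref{global}, $|\bar R|\le\eta$ and
\[
\|R-\bar R\|^2\le\|R\|_{-1}\|\na R\|\preceq\e^{-3/2}\eta .
\]
This proves \eqref{convu}.

Summing \eqref{shortest} over the intervals gives $\int_0^T(Q(R)+\e^{-1}\|R\|_{L^4}^4)dt\preceq\eta^2$. By \eqref{Req} and H\"older's inequality,
\[
\int_0^T|\lan\mu^\e-\mu_h,\varphi\ran|\,dt\le C\int_0^T\Big(\e\|\na R\|+\e^{-1}\big(\|R\|+\|R\|_{L^4}^3\big)+\|r_2\|\Big)dt\to0 .
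\]
By Proposition \ref{approx} (ii), Lemma \ref{coef} and \eqref{hh}, we may replace $\mu_h$ by $\mu_0[h^\e]$, with an error $\preceq\e^{1/2}$.

By \eqref{e0}, $\int_0^t\lan\mu_0[h^\e],\varphi\ran dt'$ is the right hand side of \eqref{convmu} with $(\bar h,\bX)$ replaced by $(h^\e,\bX^\e)$. The map $(t,h)\mapsto(\lan\Phi_k,\varphi\ran)_{k\ge0}\in\ell^\infty$ is smooth, by the pull-back in the proof of Lemma \ref{FG}. The continuity of rough integration now gives \eqref{convmu}.
\end{proof}

\begin{rem}
If $\xi^\e$ is replaced by $\e^\theta\xi^\e$ with any $\theta>0$, then \eqref{path} holds with $\bX=0$. The same proof gives convergence to the classical deterministic Mullins--Sekerka flow. Thus, for these smeared noises, order one is the critical strength.
\end{rem}

\section{Local existence, uniqueness and stability for the limit dynamics}

Equation \eqref{heq} is quasilinear parabolic of order three, as in the deterministic theory \cite{ES,PS}. Its noise coefficient loses one derivative. Since $3\alpha>1$, this loss is subcritical. Abstract rough equations of subcritical type were treated by Gerasimovi\v cs, Hocquet and Nilssen \cite{GHN}, and by Hocquet and Neam\c tu \cite{HN}. We borrow their idea of measuring a controlled path at several levels of regularity, and give a direct proof of what we need.

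In this section $s$ and $t$ denote times. We write $\|y\|_r=\|(1-\De_\Sigma)^{r/2}y\|_{L^2}$, and use the same symbol for operators from $\ell^1$ into $H^r$. The $\theta$-H\"older seminorm for $\|\cdot\|_r$ is $[\,\cdot\,]_{\theta,r}$. We use two standard results.

\medskip\noindent
{\bf(R)} \cite[Chapters 4 and 7]{FH}. A smooth map $G(t,\cdot)$ between Banach spaces sends a controlled pair $(y,y')$ to the controlled pair $(Y,Y')=(G(t,y),D_hG(t,y)y')$. On bounded intervals, the rough integral $I=\int Y\,d\bX$ satisfies
\[
\|I_{st}-Y_sX_{st}-Y'_s\XX_{st}\|\le C\big([X]_\alpha[Y^\#]_{2\beta}+[\XX]_{2\alpha}[Y']_\beta\big)|t-s|^{\alpha+2\beta}.
\]
Both operations are Lipschitz in the pair and in $\bX$, on bounded sets on which the first three derivatives of $G$ are bounded.

\medskip\noindent
{\bf(M)} \cite{dS}, \cite[Chapter 3]{PS}. Suppose that $-A$ generates an analytic semigroup on a Hilbert space $E_0$, with domain $E_1$, and let $E_p=(E_0,E_1)_{1-1/p,p}$. Then $\dot w+Aw=\phi$, $w(t_0)=w_0$ has a unique solution, and
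\[
\|w\|_{L^p(E_1)}+\|\dot w\|_{L^p(E_0)}+\|w\|_{C(E_p)}\le C\big(\|\phi\|_{L^p(E_0)}+\|w_0\|_{E_p}\big),
\]
uniformly on intervals of length at most one. By a Neumann series, this remains true for $A(t)$ uniformly close to $A$ in $\cL(E_1,E_0)$. By subdivision, it holds for any continuous family of such generators.

\subsection{Structure of the coefficients}

\begin{lem}\label{FG}
Let $r\ge n+5$.

{\rm(i)} $G(t,h)\in\cL(\ell^1,H^{r-1})$ is a smooth function of $t$ and $h\in\cO\cap H^r$.

{\rm(ii)} $F(t,h)=-A(t,h)h+B(t,h)$, where $A(t,h)\in\cL(H^r,H^{r-3})$ and $B(t,h)\in H^{r-3}$ are smooth functions of $t$ and $h\in\cO\cap H^{r-1}$.

{\rm(iii)} For such $h$, $-A(t,h)$ generates an analytic semigroup on $H^{r-3}$, with domain $H^r$.
\end{lem}

\begin{proof}
We use a regularizing change of variables, as in \cite{La}. Fix $h_0\in\cO\cap H^r$. Choose $\omega\in C_c^\infty(-\ell,\ell)$ with $\omega(0)=1$ and $\sup|\omega'|\,\sup|h_0|<1$. In the normal coordinates $(x,z)\in\Sigma\times(-\ell,\ell)$, consider
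\[
(x,z)\mapsto\Big(x,\ z+\omega(z)\big(e^{-\iota|z|\sqrt{-\De_\Sigma}}h\big)(x)\Big).
\]
For small $\iota>0$ and $h$ near $h_0$, the second component has a positive $z$-derivative. Extend this map by the identity and compose it with $\Theta_t$. We obtain diffeomorphisms from $D_0^\pm$ onto the two phases. They are of class $H^{r+1/2}$ and depend smoothly on $(t,h)$.

The pulled-back Laplacian is uniformly elliptic and, up to a positive factor, in divergence form with coefficients in the algebra $H^{r-1/2}(D_0^\pm)$. Impose Dirichlet data on $\Sigma$ and Neumann data on $\pa D$. By the Lax--Milgram theorem and elliptic regularity, for $2\le r'\le r$ this problem is an isomorphism from $H^{r'+1/2}(D_0^\pm)$ onto $H^{r'-3/2}(D_0^\pm)\times H^{r'}(\Sigma)\times H^{r'-1}(\pa D)$. The last factor is absent for $D_0^+$. Since inversion is smooth, the solution operator is smooth in $(t,h)$.

Taking $r'=r$ and the right hand side $\sum\mathsf x_k\phi_k$ proves (i). We also see that the two-sided Dirichlet-to-Neumann operator $\mathsf N(t,h)\in\cL(H^{r'},H^{r'-1})$ is smooth in $(t,h)$. This operator sends a function to $-[\pa_\bn\,\cdot\,]$ of its harmonic extension.

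The curvature has the form $\kappa=-a^{ij}\na_i\na_jh+\kappa_0$. Here $a^{ij}$ is positive definite, and $a^{ij},\kappa_0$ are smooth functions of $(t,x,h,\na h)$. Put
\[
A(t,h)y=-\frac S{2a_h}\mathsf N(t,h)\big(a^{ij}\na_i\na_jy\big),\qquad
B(t,h)=-\frac S{2a_h}\mathsf N(t,h)\kappa_0-\frac{b_h}{a_h}.
\]
The preceding argument, with $h\in H^{r-1}$ and $r'=r-2$, proves (ii).

For smooth $h$, $\mathsf N$ is a classical pseudodifferential operator whose principal symbol is twice the length of the covector in the induced metric. Hence $A$ has order three and a positive principal symbol. G\aa rding's inequality gives
\[
\lan A(t,h)y,y\ran_{H^{r-3/2}}\ge c\|y\|_r^2-C_h\|y\|_{r-3/2}^2 .
\]
The constant $c$ depends only on a lower bound for the principal symbol, so it is locally uniform in $h\in C^1$. Approximating $h\in\cO\cap H^{r-1}$ by smooth functions and using (ii), we get the same inequality for $h$, with $c/2$. Thus $A$ is coercive in the Gelfand triple $H^r\subset H^{r-3/2}\subset H^{r-3}$, which implies (iii).
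\end{proof}

\subsection{The local problem}

Fix $q\ge q_0$, a smooth $h_0\in\cO$, a smooth $g$ and a geometric rough path $\bX$. Let $\mathcal U\subset\cO$ be a small closed ball around $h_0$ in $H^q$, and let $T_1\le1$ be small. We choose them so that two conditions hold for $y\in\mathcal U$ and $t\in[t_0,t_0+T_1]$. First, the maps of Lemma \ref{FG} and their first three derivatives are bounded at the finitely many levels used below. Second, $A(t,y)$ is close enough to $A(t_0,h_0)$ for (M), with $E_1=H^{q+1/4}$ and $E_0=H^{q-11/4}$.

For pairs $(y,y')$ on $[t_0,t_0+T_1]$, with $y$ continuous in $H^q$, put
\[
\|(y,y')\|_{\mathcal D^q}=\sup_t\|y_t\|_q+\sup_t\|y'_t\|_{q-3/2}+[y']_{\beta,q-3}+[y^\#]_{2\beta,q-3}.
\]
For $\la=1,2,4,\dots$, let $\Pi_\la$ be the spectral projection of $(1-\De_\Sigma)^{1/2}$ onto $[\la,2\la)$. Put $A_0=\sum_\la\la^3\Pi_\la$.

\begin{lem}\label{conv}
Suppose that $y$ takes values in $\mathcal U$ and $\|(y,y')\|_{\mathcal D^q}\le M$. Let $I_t=\int_{t_0}^tG(\cdot,y)\,d\bX$, and let $v$ solve $v_t=I_t-\int_{t_0}^tA_0v_s\,ds$. Then $v$ is continuous in $H^{q+1/3}$, and
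\begin{equation}\label{yv}
[y]_{\alpha,q-2}+[y]_{\alpha/4,q-1/2}+\sup_t\|v_t\|_{q+1/3}\le C(M),
\end{equation}
with $C(M)$ independent of $T_1$.
\end{lem}

\begin{proof}
Split $y_{st}$ at the frequency $\La=|t-s|^{-1/3}$, and use $y_{st}=y'_sX_{st}+y^\#_{st}$ for the low frequencies. This gives
\[
\|y_{st}\|_{q-2}\le C\big(|t-s|^\alpha+\La|t-s|^{2\beta}+\La^{-2}\big)\le C|t-s|^\alpha .
\]
The second bound in \eqref{yv} follows by interpolation with $H^q$. The seminorm of $y'$ has not been used so far.

By Lemma \ref{FG} (i), $Y=G(t,y)$ is bounded in $H^{q-1}$ and $Y'$ is bounded in $H^{q-5/2}$. By (R), applied to $G$ as a map from $H^{q-3}$ into $H^{q-4}$,
\begin{equation}\label{Iexp}
\|I_{st}-Y_sX_{st}-Y'_s\XX_{st}\|_{q-4}\le C|t-s|^{1.45}.
\end{equation}
For $|t-s|\le\la^{-3}$, we deduce
\[
\|\Pi_\la I_{st}\|_0\le C\la^{-q}\big(\la^{1-3\alpha}+\la^{5/2-6\alpha}+\la^{4-4.35}\big)\le C\la^{-q-0.35}.
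\]
By subdivision, $\|\Pi_\la I_{st}\|_0\le C\la^{-q-0.35}(1+\la^3|t-s|)$ for all $s,t$. Now
\[
\Pi_\la v_t=e^{-\la^3(t-t_0)}\Pi_\la I_{t_0t}+\la^3\int_{t_0}^te^{-\la^3(t-s)}\Pi_\la I_{st}\,ds .
\]
Hence $\|\Pi_\la v_t\|_0\le C\la^{-q-0.35}$, and $\sum_\la\Pi_\la v$ converges uniformly in $H^{q+1/3}$.
\end{proof}

\begin{prop}\label{local}
For small $T_1$, \eqref{heq} has a unique solution on $[t_0,t_0+T_1]$. In the norms of $C(\cB^q)$ and $\mathcal D^q$, it is a Lipschitz function of $h_0\in\cB^q$, $g\in C(H^q)$ and $\bX$. The time $T_1$ and the Lipschitz constant are locally uniform in $(t_0,h_0)\in\R\times\cB^q$, and uniform for bounded $g$ and $\bX$.
\end{prop}

\begin{proof}
\emph{Step 1: the map.} Consider pairs as in Lemma \ref{conv} with $y_{t_0}=h_0$. They form a complete metric space, which contains the constant pair $(h_0,0)$ if $M$ is large. Use (M) to solve
\[
\dot w+A(t,y)w=\big(A_0-A(t,y)\big)v+B(t,y)+g,\qquad w(t_0)=h_0 .
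\]
By \eqref{yv}, the right hand side is bounded in $H^{q-11/4}$. Thus $h=v+w$ satisfies
\begin{equation}\label{lin}
h_t=h_0+\int_{t_0}^t\big(-A(s,y)h+B(s,y)+g\big)ds+I_t,\qquad
\|h\|_{L^p(H^{q+1/4})}+\|h\|_{C(\cB^q)}\le C(M).
\end{equation}
Define $\cT(y,y')=(h,h')$ with $h'=Y=G(t,y)$.

\emph{Step 2: a gain in $T_1$.} Put $q'=q+1/12$, and split $h^\#_{st}=h_{st}-Y_sX_{st}$ at $\La=|t-s|^{-1/3}$. For the low frequencies we use \eqref{lin}, H\"older's inequality and \eqref{Iexp}. For the high frequencies we use that $h$ is bounded in $H^{q'}$ and $Y$ in $H^{q-1}$. This gives
\begin{equation}\label{sharp}
\begin{aligned}
\|h^\#_{st}\|_{q'-3}\le{}&C\big(|t-s|^{1-1/p}+|t-s|^{2\alpha}+\La^{13/12}|t-s|^{1.45}\big)\\
&+C\big(\La^{-3}+\La^{-23/12}|t-s|^\alpha\big)\ \le\ C|t-s|^{0.98}.
\end{aligned}
\end{equation}
In particular, $[h^\#]_{2\beta,q-3}\le CT_1^{0.02}$ and $\|h_t-h_0\|_{q-3}\le CT_1^\alpha$. Interpolation with the bound in $H^{q+1/6}$ gives $\|h_t-h_0\|_q\le CT_1^{\alpha/19}$. By \eqref{yv} and Lemma \ref{FG} (i),
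\[
[h']_{\beta,q-3}\le CT_1^{\alpha-\beta},\qquad \|h'_t-G(t_0,h_0)\|_{q-3/2}\le CT_1^{\alpha/4}.
\]
Altogether,
\begin{equation}\label{gain}
\sup_t\|h_t-h_0\|_q+\sup_t\|h'_t-G(t_0,h_0)\|_{q-3/2}+[h']_{\beta,q-3}+[h^\#]_{2\beta,q-3}\le C(M)T_1^{1/100}.
\end{equation}
Fix $M\ge\|h_0\|_q+\|G(t_0,h_0)\|_{q-3/2}+1$. Then $\cT$ preserves our space for small $T_1$.

\emph{Step 3: differences.} Take two pairs, possibly with different data. Let $\mathsf D$ be their distance, formed from the differences of the four entries in the $\mathcal D^q$ norm. Let
\[
\mathsf D_0=\|h_0-\tilde h_0\|_{\cB^q}+\sup_t\|g-\tilde g\|_q+\da(\bX,\tilde\bX).
\]
The frequency splittings above are linear. The maps $A,B,G$ and the operations in (R) are Lipschitz. Hence the differences obey \eqref{yv} and \eqref{Iexp} with an extra factor $\mathsf D+\mathsf D_0$.

The equation for $w-\tilde w$ contains the additional term $(A(t,\tilde y)-A(t,y))\tilde h$, which is at most $C\mathsf D$ in $L^p(H^{q-11/4})$. So the differences also obey \eqref{lin}--\eqref{gain} with the extra factor. Thus the distance between the images is at most
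\[
C\mathsf D_0+CT_1^{1/100}\mathsf D .
\]
For small $T_1$, $\cT$ is a contraction. Its fixed point satisfies the integral equation and is Lipschitz in the data in $\mathcal D^q$. By the difference version of \eqref{lin}, it is also Lipschitz in $C(\cB^q)$. The constants have the stated uniformity.

\emph{Step 4: smoothness and uniqueness.} Let $(h,G(\cdot,h))$ be the fixed point. By \eqref{lin} and \eqref{sharp}, the first, second and fourth entries of its $\mathcal D^{q'}$ norm are finite. The first part of the proof of Lemma \ref{conv} gives $[h]_{\alpha,q'-2}<\infty$, so the third entry is finite too.

We can therefore repeat Steps 1 and 2 at the level $q'$, with $y=h$, on the same interval. No smallness is needed for this. The range of $h$ has compact closed convex hull in $\cO\cap H^{q'}$, and (M) holds for the continuous family $A(t,h_t)$. By uniqueness in the linear problem, the result is again $h$. Iterating, we find that $h$ is controlled in every $H^r$.

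Conversely, any solution in the sense of Definition \ref{defsol} is a fixed point of $\cT$, for some $M$, on a short interval. Two solutions therefore agree for a short time, and then on their common interval by continuation.
\end{proof}

\subsection{Proofs of Proposition \ref{stab} and Theorem \ref{T1}}

\begin{proof}[Proof of Proposition \ref{stab}]
The set $\{(t,\bar h(t)):t\in[0,T]\}$ is compact in $\R\times\cB^q$. Thus Proposition \ref{local} holds with one $T_1$ and one Lipschitz constant $C\ge1$, for all data within a fixed distance $\theta$ of $(\bar h(t),0,\bX)$ and at any initial time $t$.

Divide $[t_0,T]$ into at most $P_1=\lceil T/T_1\rceil$ intervals of length at most $T_1$. If $\theta_q\le(2C)^{-P_1}\theta$, comparison with $\bar h$ shows inductively that the data at the beginning of each interval remain within the distance $\theta$. Concatenating the local solutions and their estimates proves the proposition. Decreasing $\theta_q$ ensures $\sup|h|\le\ell'$.
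\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
By Lemma \ref{noise}, whose proof is independent of the rest of the paper, $\bX$ is almost surely geometric.

We first check that Definition \ref{defsol} does not depend on the chart. The preceding proof shows that a solution in one chart is the limit, in each $C^j(\Sigma)$, of the classical solutions driven by smooth approximations of $\bX$. Classical solutions do not depend on the chart. By Proposition \ref{local}, in a second chart they converge for a short time to the solution in that chart. The two solutions therefore agree, and we continue in steps of uniform length.

Every smooth hypersurface reached by the flow lies in a chart. Proposition \ref{local} thus gives a unique maximal solution on an interval $[0,\sigma)$ with $\sigma>0$. Suppose that $\sigma<\infty$ and that $\Ga_t$ converges smoothly to an embedded hypersurface in $D$. In a chart around the limit, the existence time is locally uniform, so the solution extends beyond $\sigma$. This is a contradiction.

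Finally, $\sigma>T$ holds if and only if a solution exists on $[0,T]$. By Proposition \ref{stab}, this is an open condition on $\bX|_{[0,T]}$, and $\Ga_T$ is a continuous function of $\bX|_{[0,T]}$ on this open set. Hence $\sigma$ is a stopping time and $\Ga_t$ is adapted.
\end{proof}

\end{document}
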